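\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\lra{\longrightarrow}

\title{Symplectic Non-Hyperbolicity without Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cattalani proved that $X\times T^2$ contains a complex line for every tamed almost complex structure, provided that the closed symplectically aspherical manifold $X$ retracts onto a Lagrangian and has at most quadratic homological Dehn function. We give a short proof which needs neither the Lagrangian nor the Dehn function. Gromov's theorem on spheres in a product supplies a solution of an inhomogeneous Cauchy--Riemann equation on $S^2$. We apply Stokes' theorem to this solution twice and conclude with Brody's lemma.
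\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A symplectic manifold with no pseudoholomorphic spheres may still be forced to contain a \textit{complex line}, that is, a nonconstant pseudoholomorphic map from $\C$. The first instance of this was found by Bangert.

\begin{thm}[\cite{Ban98}]\label{Bangert_thm}
Each almost complex structure on $T^{2n}$ tamed by the standard symplectic form admits a complex line.
\end{thm}

An almost complex manifold without complex lines is called \textit{hyperbolic}. Gromov \cite[Section~IV]{Gro00} proposed a symplectic study of this property. Theorem~\ref{Bangert_thm} has been extended by Biolley~\cite{Bio04} to quotients of certain convex manifolds, using Floer homology, and its noncompact version has been extended by Li and Wu~\cite{LW12} to asymptotically standard manifolds.

This article concerns the following extension, the principal existence theorem of~\cite{Cat25}. All manifolds and structures are smooth. A symplectic form $\omega$ \textit{tames} $J$ if $\omega(v,Jv)>0$ for all $v\neq0$, and $(X,\omega)$ is \textit{symplectically aspherical} if $\omega$ vanishes on $\pi_2(X)$.

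\begin{thm}[{Cattalani \cite[Theorem~1.4]{Cat25}}]\label{Cattalani_thm}
Suppose that a closed connected symplectically aspherical manifold $(X,\omega)$ has the following properties:
\begin{enumerate}[label=(\alph*)]
\item\label{retract_it} some closed Lagrangian submanifold is a retract of $X$;
\item\label{Dehn_it} $\pi_1(X)$ has at most quadratic homological Dehn function.
\end{enumerate}
Then each almost complex structure on $X\times T^2$ tamed by $\omega\oplus\omega_{std}$ admits a complex line.
\end{thm}

The proof in \cite{Cat25} has four stages. A continuity argument produces holomorphic disks with boundary on large Lagrangians in finite covers. Filling functions for rectifiable currents give a monotonicity formula for these disks. The disks are then shrunk so as to converge to an Ahlfors current. Finally, Duval's theorem~\cite{Duv08} extracts a complex line from the current.

There has been progress since. As reported in \cite[Section~2]{Ngu26}, which is our only source for it, Fuchs and Yang~\cite{FY26} observed that \ref{retract_it} and \ref{Dehn_it} can be replaced by the existence of a weakly exact Lagrangian. Nguyen~\cite{Ngu26} treats surface bundles over $T^2$ with a compatible symplectic pair, and notes that similar arguments recover the version of Fuchs and Yang. He replaces the second stage by a direct area computation and keeps the other three. Liu, Yang, and You~\cite{LYY26} treat nilmanifolds by means of an isoperimetric inequality for genus-zero curves, which they prove using geometric measure theory.

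We give a proof of Theorem~\ref{Cattalani_thm} which uses none of the four stages. It involves no boundary value problems, covering spaces, or currents, and it needs only Brody's elementary rescaling in place of Duval's theorem. The argument sees the factor $T^2$ only through one vector field and one closed $1$-form, so we state the result in those terms.

\begin{thm}\label{main_thm}
Let $(M,\omega)$ be a closed connected symplectically aspherical manifold. Suppose there are a vector field $V$ and a closed $1$-form $\alpha$ on $M$ such that $\omega(V,\cdot)$ is closed and $\alpha(V)>0$ everywhere. Then each almost complex structure $J$ on $M$ tamed by $\omega$ admits a complex line.
\end{thm}

\begin{crl}\label{product_crl}
Theorem~\ref{Cattalani_thm} holds, and it remains true with \ref{retract_it} and \ref{Dehn_it} deleted.
\end{crl}

In particular, this covers Theorem~\ref{Bangert_thm} and the weakened hypotheses of \cite[Remark~1.5]{Cat25}. The next corollary contains the main theorem of~\cite{Ngu26}.

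\begin{crl}\label{bundle_crl}
If a closed connected symplectically aspherical manifold has a submersion to $T^2$ whose fibers are symplectic submanifolds, then each tamed almost complex structure on it admits a complex line.
\end{crl}

Theorem~\ref{main_thm} and its corollaries are proved in Section~\ref{existence_sec}. The idea is visible in $\C$. The functions $\lambda\zeta/2$ on $\{|\zeta|\le1\}$ and $-\lambda/(2\zeta)$ on $\{|\zeta|\ge1\}\cup\{\infty\}$ are holomorphic, and on the unit circle they differ by the translation $\lambda\operatorname{Re}\zeta$. When this jump is large, so are the derivatives away from the circle. We prescribe the same jump for maps $S^2\lra M$, with $V$ as the direction of translation, and spread it over a thin band around the equator so that the equation is smooth.

The tools are classical. The inhomogeneous Cauchy--Riemann equation and its reduction to holomorphic graphs are due to Gromov~\cite{Gro85}. So is the idea of forcing derivatives to blow up by enlarging the inhomogeneous term, which he used to exclude closed exact Lagrangians in $\C^n$. The form of our equation and its energy identity are familiar from Hamiltonian perturbations \cite[Section~8.1]{MS12}, and Floer's equation was applied to hyperbolicity in~\cite{Bio04}. What we add is the choice of perturbation~(\ref{tau_eq}) and the two estimates of Proposition~\ref{estimates_prp}.

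\section{Existence of complex lines}\label{existence_sec}

Section~\ref{classical_sec} states the two classical facts that we use. Section~\ref{estimates_sec} introduces the equation and shows that the perturbed derivative of any solution has $L^1$ and $L^2$ norms of order $\lambda$, however thin the band is. Such a derivative cannot be concentrated in the band. Section~\ref{graph_sec} solves the equation and completes the proofs.

Throughout, $(M,\omega)$ is closed, connected, and symplectically aspherical, and $J$ is tamed by~$\omega$. We give $M$ the Riemannian metric with $|v|^2=\omega(v,Jv)$. Linear maps are measured in the operator norm. The unit sphere $S^2\subset\R^3$ carries the coordinate functions $x,y,z$, the round metric, and the area form $\sigma$ and complex structure $j$ of its usual orientation.

\subsection{Spheres and rescaling}\label{classical_sec}

The first fact is the existence statement behind the non-squeezing theorem.

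\begin{thm}[{Gromov \cite[Theorem~2.3.C]{Gro85}; see also \cite[Section~9.3]{MS12}}]\label{Gromov_thm}
Let $K>0$ and let $\widehat J$ be an almost complex structure on $S^2\times M$ tamed by $K\sigma\oplus\omega$. Then the homology class $[S^2\times\mathrm{pt}]$ is represented by a $\widehat J$-holomorphic map $S^2\lra S^2\times M$.
\end{thm}

\begin{rmk}
This is the closed prototype of the existence results for disks proved in \cite{Cat25} and \cite{Ngu26}. It holds just as well when $(M,J)$ is hyperbolic, for instance a surface of genus two, so by itself it says nothing about complex lines in $M$.
\end{rmk}

The second fact is Brody's lemma~\cite{Bro78}; see~\cite{KO97} for the almost complex setting. We include the usual proof. Let $D\subset\C$ be the closed unit disk.

\begin{lmm}\label{Brody_lmm}
If there are $J$-holomorphic maps $f_k:D\lra M$ with $|df_k(0)|\to\infty$, then $(M,J)$ admits a complex line.
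\end{lmm}

\begin{proof}
Let $(1-|\zeta|)\,|df_k(\zeta)|$ attain its maximum $R_k$ at $\zeta_k$, and put $c_k:=|df_k(\zeta_k)|$. Then $R_k\to\infty$. On the disk of radius $(1-|\zeta_k|)/2$ about $\zeta_k$, maximality gives $|df_k|\le2c_k$. Hence the maps $g_k(\zeta):=f_k(\zeta_k+\zeta/c_k)$ satisfy $|dg_k|\le2$ on $\{|\zeta|\le R_k/2\}$ and $|dg_k(0)|=1$. By elliptic regularity and the Arzel\`a--Ascoli theorem \cite[Theorem~4.1.1]{MS12}, a subsequence converges in $C^\infty_{loc}$ to a $J$-holomorphic map $g:\C\lra M$ with $|dg(0)|=1$.
\end{proof}

\subsection{Two estimates}\label{estimates_sec}

Let $V$ and $\alpha$ be as in Theorem~\ref{main_thm} and put $\beta:=\omega(V,\cdot)$. Thus $\alpha$ and $\beta$ are closed and $\beta(V)=0$. Scale $\alpha$ so that $\alpha(V)\ge1$, and fix $C>0$ with $|\alpha|,|\beta|\le C$ on $M$.

\begin{dfn}\label{sphere_dfn}
Let $\tau$ be a real $1$-form on $S^2$. A \textit{$\tau$-sphere} is a smooth null-homologous map $u:S^2\lra M$ such that
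$$\xi:=du-\tau\otimes V(u):\ TS^2\lra u^*TM$$
is complex linear, that is, $\xi\circ j=J\circ\xi$.
\end{dfn}

A $\tau$-sphere is $J$-holomorphic wherever $\tau$ vanishes. Given $\lambda>0$ and $0<\varepsilon<1/2$, choose a smooth nondecreasing function $\chi=\chi(z)$ which equals $0$ for $z\le-\varepsilon$ and $\lambda$ for $z\ge\varepsilon$. Regard it as a function on $S^2$ and set
\begin{equation}\label{tau_eq}
\tau:=x\,d\chi .
\end{equation}
This form vanishes on $\{|z|\ge\varepsilon\}$. The point of the next proposition is that $\varepsilon$ does not appear in its conclusion.

\begin{prp}\label{estimates_prp}
With $\tau$ as in \textnormal{(\ref{tau_eq})}, every $\tau$-sphere satisfies
$$\int_{S^2}|\xi|^2\,\sigma\le4\pi C^2\lambda^2
\qquad\text{and}\qquad
\int_{S^2}|\xi|\,\sigma\ge\frac{2\lambda}{C}\,.$$
\end{prp}

\begin{proof}
For every unit vector $e\in TS^2$, we have $\omega(\xi e,\xi je)=\omega(\xi e,J\xi e)=|\xi e|^2$. Therefore $\xi^*\omega=|\xi|^2\sigma$. Substituting $du=\xi+\tau\otimes V$ into $\alpha$, $\beta$, and $\omega$ gives
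\begin{equation}\label{pullback_eq}
u^*\alpha=\xi^*\alpha+\alpha(V)\,\tau,\qquad
u^*\beta=\xi^*\beta,\qquad
u^*\omega=|\xi|^2\sigma+\tau\wedge u^*\beta,
\end{equation}
where $\alpha(V)$ is evaluated along $u$. Note that $|\xi^*\alpha|,|\xi^*\beta|\le C|\xi|$ and $|dx|,|dy|\le1$. All unlabeled integrals below are over $S^2$.

Since $u$ is null-homologous, $\int u^*\omega=0$. Since $\tau=d(x\chi)-\chi\,dx$ and $u^*\beta$ is closed, (\ref{pullback_eq}) and Stokes' theorem give
$$\int|\xi|^2\sigma=-\int\tau\wedge u^*\beta=\int\chi\,dx\wedge\xi^*\beta
\le C\lambda\int|\xi|\,\sigma\le C\lambda\Big(4\pi\int|\xi|^2\sigma\Big)^{1/2}.$$
This is the first estimate.

On $S^2$, we have $dy\wedge dz=x\sigma$. So $dy\wedge\tau=x^2\chi'(z)\,\sigma$ is a nonnegative multiple of $\sigma$. In cylindrical coordinates, $x=\sqrt{1-z^2}\cos\theta$ and $\sigma=d\theta\wedge dz$, whence
$$\int dy\wedge\tau=\pi\int_{-\varepsilon}^{\varepsilon}(1-z^2)\chi'(z)\,dz\ge\frac{3\pi}{4}\lambda\ge2\lambda .$$
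Since $u^*\alpha$ is closed, $\int dy\wedge u^*\alpha=0$ by Stokes' theorem. Using $\alpha(V)\ge1$ and (\ref{pullback_eq}), we obtain
$$2\lambda\le\int\alpha(V)\,dy\wedge\tau=-\int dy\wedge\xi^*\alpha\le C\int|\xi|\,\sigma .$$
This is the second estimate.
\end{proof}

\subsection{Graph trick}\label{graph_sec}

It remains to find $\tau$-spheres and apply the estimates to them. The following lemma is Gromov's graph construction~\cite{Gro85}.

\begin{lmm}\label{graph_lmm}
A $\tau$-sphere exists for every $1$-form $\tau$ on $S^2$.
\end{lmm}

\begin{proof}
For a tangent vector $(w,v)$ of $S^2\times M$, define
$$\widehat J(w,v):=(jw,\,Jv+Aw),\qquad\text{where}\quad Aw:=\tau(jw)V-\tau(w)JV .$$
As $JA+Aj=0$, this is an almost complex structure. By compactness, $|\omega(v,Aw)|\le c\,|v||w|$ for some constant $c$. Hence
$$(K\sigma\oplus\omega)\big((w,v),\widehat J(w,v)\big)\ge K|w|^2+|v|^2-c\,|v||w|,$$
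and $K\sigma\oplus\omega$ tames $\widehat J$ once $K>c^2/4$.

Theorem~\ref{Gromov_thm} now provides a $\widehat J$-holomorphic sphere in the class $[S^2\times\mathrm{pt}]$. Its first component is a holomorphic map $S^2\lra S^2$ of degree one, and so is a biholomorphism. After reparameterization, the sphere is $(\mathrm{id},u)$ for a null-homologous map $u:S^2\lra M$. That it is $\widehat J$-holomorphic means $du(jw)=J\,du(w)+Aw$ for all $w$, which rearranges to $\xi(jw)=J\xi(w)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main_thm}}]
Fix $\varepsilon\in(0,1/2)$ with $32\pi^2C^4\varepsilon\le1$. The band $B:=\{|z|<2\varepsilon\}\subset S^2$ has area $8\pi\varepsilon$. For $\lambda=1,2,\dots$, take $\tau$ as in (\ref{tau_eq}) and let $u_\lambda$ be a $\tau$-sphere given by Lemma~\ref{graph_lmm}. By the Cauchy--Schwarz inequality and the first estimate of Proposition~\ref{estimates_prp},
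$$\int_B|\xi|\,\sigma\le\big(8\pi\varepsilon\cdot4\pi C^2\lambda^2\big)^{1/2}\le\frac{\lambda}{C}\,.$$
By the second estimate, the integral of $|\xi|$ over $S^2-B$ is then at least $\lambda/C$. On this set $\xi=du_\lambda$, so there is a point $p_\lambda\in S^2-B$ with
$$|du_\lambda(p_\lambda)|\ge\frac{\lambda}{4\pi C}\,.$$

The closed spherical cap of radius $\varepsilon$ about $p_\lambda$ lies in $\{|z|\ge\varepsilon\}$, so $u_\lambda$ is $J$-holomorphic on it. These caps differ from one another by rotations. We may therefore parameterize them by rotations of a single biholomorphism from $D$ to one cap, sending $0$ to the center. This yields $J$-holomorphic maps $f_\lambda:D\lra M$ with $|df_\lambda(0)|\to\infty$, and Lemma~\ref{Brody_lmm} gives a complex line.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{product_crl}}]
Since $\pi_2(T^2)=0$, the product $X\times T^2$ is symplectically aspherical. Write $\omega_{std}=ds\wedge dt$ in linear coordinates on $T^2$, and take $V=\partial/\partial s$ and $\alpha=ds$. Then $(\omega\oplus\omega_{std})(V,\cdot)=dt$ is closed and $\alpha(V)=1$, so Theorem~\ref{main_thm} applies.
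\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{bundle_crl}}]
Let $\alpha$ and $\beta$ be the pullbacks of $ds$ and $dt$ by the submersion, and define $V$ by $\omega(V,\cdot)=\beta$. This vector field is nowhere zero and is $\omega$-orthogonal to the fibers. As the fibers are symplectic, it is nowhere tangent to them. Since $\beta(V)=0$, it follows that $\alpha(V)$ never vanishes. Theorem~\ref{main_thm} applies with $\alpha$ or $-\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban98}
V.~Bangert, \textit{Existence of a complex line in tame almost complex tori}, Duke Math. J. \textbf{94} (1998), 29--40.

\bibitem{Bio04}
A.-L.~Biolley, \textit{Floer homology, symplectic and complex hyperbolicities}, preprint (2004), arXiv:math/0404551.

\bibitem{Bro78}
R.~Brody, \textit{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.

\bibitem{Cat25}
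S.~Cattalani, \textit{Ahlfors currents and symplectic non-hyperbolicity}, preprint (2025), arXiv:2504.10790.

\bibitem{Duv08}
J.~Duval, \textit{Sur le lemme de Brody}, Invent. Math. \textbf{173} (2008), 305--314.

\bibitem{FY26}
Fuchs and Yang, preprint on holomorphic planes in $M\times\mathbb T^2$ (2026), cited after~\cite{Ngu26}.

\bibitem{Gro85}
M.~Gromov, \textit{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{Gro00}
M.~Gromov, \textit{Spaces and questions}, Geom. Funct. Anal., Special Volume (2000), Part~I, 118--161.

\bibitem{KO97}
B.~S.~Kruglikov and M.~Overholt, \textit{The Kobayashi pseudodistance on almost complex manifolds}, arXiv:dg-ga/9703005.

\bibitem{LW12}
T.-J.~Li and W.~Wu, \textit{Note on a theorem of Bangert}, Acta Math. Sin. (Engl. Ser.) \textbf{28} (2012), arXiv:1509.08128.

\bibitem{LYY26}
Q.~Liu, Y.~Yang, and Z.~You, \textit{Brody hyperbolicity and genus-zero isoperimetric inequalities}, preprint (2026), arXiv:2612.15120.

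\bibitem{MS12}
D.~McDuff and D.~Salamon, \textit{$J$-holomorphic curves and symplectic topology}, 2nd ed., Colloquium Publications, vol.~52, Amer. Math. Soc., Providence, RI, 2012.

\bibitem{Ngu26}
A.~Nguyen, \textit{Entire curves in surface bundles over tori}, preprint (2026), arXiv:2611.17783.

\end{thebibliography}

\end{document}
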